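# Stability in Serrin's problem for the p-Laplacian, without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the stability theorem of Zhang and Zou for $-\Delta_pu=f(u)$ with almost constant boundary gradient. Comparing $u$ with its own dilates and translates shows that chords of its level sets meet them at almost equal angles at both ends. The divergence theorem then shows that a low level set is almost a sphere. The proof gives the exponent $1/4$ for every Hölder exponent of $\nabla u$.

## 1. The result

Let $N\ge2$, $1<p<\infty$, $p'=p/(p-1)$ and $c>0$. Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^1$ boundary, diameter $D$ and inradius $\rho$. Assume that, for some $L,s_*>0$ and $\alpha\in(0,1]$:

* **(a)** $f\ge0$ is continuous, $u\in C^1(\overline\Omega)$ is a weak solution of $-\Delta_pu=f(u)$ in $\Omega$, and
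$$u=0,\qquad \big||\nabla u|-c\big|\le\varepsilon<\min\{1,c/4\}\qquad\text{on }\partial\Omega;$$
* **(b)** $|\nabla u(x)-\nabla u(y)|\le L|x-y|^\alpha$ in $\overline\Omega$;
* **(c)** $E_r:=\{u>r\}$ is convex for $0\le r\le s_*$.

**Theorem.** *There is a ball $B$ with $|B|=|\Omega|$ and*
$$|\Omega\,\Delta\,B|\le C\varepsilon^{1/4},$$
*where $C$ depends only on $N,p,c,D,\rho,L,\alpha,s_*$.*

**Previous results.** Symmetry for the Laplacian when $\varepsilon=0$ is due to Serrin and Weinberger (1971). Quasilinear versions were proved by Garofalo–Lewis (1989), Damascelli–Pacella (2000), Brock–Henrot (2002) and Cao–Wei–Zhan (2025). Stability estimates for $p=2$ are due, among others, to Aftalion–Busca–Reichel (1999), Brandolini–Nitsch–Salani–Trombetti (2008), Ciraolo–Magnanini–Vespri (2016), Feldman (2018) and Magnanini–Poggesi (2020).

Under exactly the hypotheses above, Zhang and Zou [4, Theorem 1.1] proved
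$$|\Omega\,\Delta\,B|\le C\varepsilon^{\frac{\alpha}{2(\alpha+1)}},$$
with $C$ depending also on $\|u\|_{C^1}$ and a bound for $f$. Theirs is the only proof I know. It relies on Brock's theory of continuous Steiner symmetrization [3], a convexity property of the energy along that flow, and the quantitative Steiner inequality of Barchiesi–Cagnetti–Fusco [2]. It ends with a passage from reflections to rotations.

**What is new.** The proof below needs none of those four ingredients. A telescoping sum (Section 3) replaces the symmetrization theory, and a moment computation (Section 4) replaces the geometric stability theory. Beyond calculus for Lipschitz functions, we use only the area and coarea formulas, Sard's lemma in one variable, and the classical isoperimetric inequality.

Since $\varepsilon<1$ and $\frac{\alpha}{2(\alpha+1)}\le\frac14$, the Theorem contains [4, Theorem 1.1]. The exponent is better when $\alpha<1$, and the constant does not involve $f$.

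**Borrowed ideas.** Pairing the two ends of a chord comes from Brock's notion of local symmetry [3]. The functional $J$ below is of Alt–Caffarelli type [1], $W$ is the Weierstrass excess function, and (6) is a one-sided Pohozaev identity. The boundary-layer estimate and the choice of a low convex level set follow [4]. Everything we need from these sources is proved here.

Throughout, $C$ denotes constants with the dependence stated in the Theorem. Integrals over hypersurfaces are taken with respect to surface measure.

## 2. The low level sets

Place the origin so that $B_\rho(0)\subset\Omega$, and extend $u$ by zero to a Lipschitz function on $\mathbb R^N$. Testing the equation with $\min\{u,0\}$ gives $u\ge0$. Set $\nu=-\nabla u/|\nabla u|$ wherever $\nabla u\neq0$. On $\partial\Omega$ this is the outer unit normal.

For $x\in\Omega$ let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and put
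$$d_0=\min\Big\{\Big(\frac c{4L}\Big)^{1/\alpha},\frac\rho2\Big\},\qquad s_0=\min\Big\{s_*,\frac{cd_0}2\Big\}.$$
Suppose $d(x)\le d_0$. By (a) and (b), the derivative of $u$ along the segment from a nearest boundary point to $x$ is at least $3c/4-c/4$. Hence
$$|\nabla u(x)|\ge c/2,\qquad u(x)\ge c\,d(x)/2 .$$

Let $0\le r<s_0$. Every point with $d>d_0$ lies on a segment whose ends have $d=d_0$. So the last inequality and (c) give $E_r\supset\{d>2r/c\}$. In particular, $\Omega=E_0$ is convex.

Convexity gives $d>t\rho$ on $(1-t)\Omega$ for $0\le t<1$. Taking $t=2r/(c\rho)\le1/2$, we get $(1-t)\Omega\subset E_r$. Therefore, for $0<r<s_0$,
$$B_{\rho/2}(0)\subset E_r,\qquad |\Omega\setminus E_r|\le Cr,\qquad |\nabla u|\ge c/2\ \text{ on }\Sigma_r:=\{u=r\}. \tag{1}$$
In particular, $\Sigma_r=\partial E_r$ is a $C^1$ hypersurface with outer normal $\nu$.

## 3. The chord inequality

For a unit vector $e$, write $u_e=\nabla u\cdot e$. Let $\Omega_e$ be the set of $x\in\Omega$ such that $u(x)$ is a regular value of the restriction of $u$ to the line $x+\mathbb Re$. Such an $x$ is an endpoint of exactly one component of
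$$\{u>u(x)\}\cap(x+\mathbb Re).$$
Call the other endpoint $x^*$. Then $u_e(x)u_e(x^*)<0$, and replacing $e$ by $-e$ changes neither $\Omega_e$ nor $x^*$. The pairs $(x,e)$ with $x\in\Omega_e$ form an open set, on which $x^*$ is continuous by the implicit function theorem.

For every Borel function $\phi\ge0$,
$$\int_{\Omega_e}\phi(x^*)\,|u_e(x)|\,dx=\int_\Omega\phi\,|u_e|\,dx. \tag{2}$$
Indeed, on each line parallel to $e$ the area formula reads $\int\phi|u_e|=\int_0^\infty\sum_{\{u=r\}}\phi\,dr$. By Sard's lemma almost every $r>0$ is a regular value on that line. For such $r$, the map $x\mapsto x^*$ permutes the terms of the finite sum.

The following quantity measures how much the angles at the two ends of a chord differ:
$$I(e)=\int_{\Omega_e}|\nabla u(x)|\,|\nabla u(x^*)|^{p-1}\big[(\nu(x)+\nu(x^*))\cdot e\big]^2dx .$$

**Proposition.** *With $c_\pm=c\pm\varepsilon$,*
$$\frac1{|\mathbb S^{N-1}|}\int_{\mathbb S^{N-1}}I(e)\,de\le\frac4{p'}\,(c_+^p-c_-^p)\,|\Omega|\le C\varepsilon. \tag{3}$$

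**Proof.** Let $F(t)=\int_0^tf$. For compactly supported Lipschitz functions $w:\mathbb R^N\to[0,\max u]$, set
$$\mathcal L(w)=\frac{|\nabla w|^p}p-F(w),\qquad J(w)=\int_{\mathbb R^N}\mathcal L(w)+\frac{c_+^p}{p'}\,|\{w>0\}| .$$
We shall bound $J(u)$ from above and from below.

The remainder in the first-order Taylor expansion of $|\xi|^p/p$ at $\eta$ is
$$W(\xi,\eta)=\frac{|\xi|^p}p+\frac{|\eta|^p}{p'}-|\eta|^{p-2}\eta\cdot\xi .$$
By Young's inequality $W\ge0$, and for $\xi,\eta\ne0$,
$$W(\xi,\eta)\ge|\xi||\eta|^{p-1}-|\eta|^{p-2}\eta\cdot\xi=\frac12|\xi||\eta|^{p-1}\Big|\frac\xi{|\xi|}-\frac\eta{|\eta|}\Big|^2. \tag{4}$$

**Step 1: testing the equation.** The field $|\nabla u|^{p-2}\nabla u$ and its weak divergence $-f(u)$ are continuous on $\overline\Omega$. So the divergence theorem applies to it: mollify, integrate over $\lambda\Omega$ with $\lambda<1$, remove the mollification, and let $\lambda\uparrow1$. For Lipschitz $\varphi$ this gives
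$$\int_\Omega\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi-f(u)\varphi\big)=-\int_{\partial\Omega}|\nabla u|^{p-1}\varphi .$$
Taking $\varphi=w-u$, we obtain
$$\int_\Omega\big(\mathcal L(w)-\mathcal L(u)\big)=\int_\Omega W(\nabla w,\nabla u)-\int_{\partial\Omega}|\nabla u|^{p-1}w+o(\|w-u\|_\infty). \tag{5}$$
The error term is $-\int_\Omega[F(w)-F(u)-f(u)(w-u)]$. Its estimate is uniform in $w$, because $f$ is uniformly continuous on $[0,\max u]$.

**Step 2: an upper bound by dilation.** Take $w(x)=u((1+t)x)$ in (5), with $t\downarrow0$. Then $w=0$ on $\partial\Omega$ and $\|w-u\|_\infty=O(t)$. By scaling, the left side of (5) equals
$$t\Big(\int_\Omega|\nabla u|^p-N\int_\Omega\mathcal L(u)\Big)+o(t).$$
The shell $\Omega\setminus(1+t)^{-1}\Omega$ has volume $Nt|\Omega|+o(t)$ and lies within distance $tD$ of $\partial\Omega$. Since $w=0$ there, almost everywhere on the shell
$$W(\nabla w,\nabla u)=|\nabla u|^p/p'\ge c_-^p/p'-o(1).$$
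Elsewhere $W\ge0$. Dividing (5) by $Nt$ and letting $t\to0$ gives
$$J(u)\le\frac1N\int_\Omega|\nabla u|^p+\frac{c_+^p-c_-^p}{p'}\,|\Omega|. \tag{6}$$

**Step 3: a lower bound by translation.** Fix $e$ and $\delta>0$, and let $n=\lceil D/\delta\rceil$. For $k\ge1$ define
$$v_k(x)=\min_{1\le j\le k}u(x-j\delta e),\qquad w_k=\max\{u,v_k\}.$$
The functional $J$ is translation invariant and satisfies
$$J(\max\{u,v\})+J(\min\{u,v\})=J(u)+J(v).$$
Since $\min\{u,v_k\}$ is a translate of $v_{k+1}$, we have $J(w_k)-J(u)=J(v_k)-J(v_{k+1})$. Moreover, $v_1$ is a translate of $u$, and $v_{n+1}=0$ because $n\delta\ge D$. Summing over $k$,
$$J(u)=\sum_{k=1}^n\big(J(w_k)-J(u)\big). \tag{7}$$

We claim that, uniformly in $k$,
$$J(w_k)-J(u)\ge\int_\Omega W(\nabla w_k,\nabla u)-o(\delta). \tag{8}$$
Since $v_k\le u(\cdot-\delta e)$, we have $0\le w_k-u\le\delta\|\nabla u\|_\infty$, and $w_k$ vanishes outside $\Omega\cup(\Omega+\delta e)$. So both the error in (5) and $\int_{\mathbb R^N\setminus\Omega}F(w_k)$ are $o(\delta)$, uniformly in $k$.

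The rest of the exterior part of $J(w_k)$ dominates the boundary term in (5):
$$\int_{\{w_k>0\}\setminus\Omega}\Big(\frac{|\nabla w_k|^p}p+\frac{c_+^p}{p'}\Big)\ \ge\ c_+^{p-1}\int_{\mathbb R^N\setminus\Omega}|\nabla w_k|\ \ge\ c_+^{p-1}\int_{\partial\Omega}w_k .$$
The first inequality is Young's. For the second, note that the nearest-point projection onto the convex set $\overline\Omega$ is 1-Lipschitz. For $t>0$, the image of $\{w_k=t\}\setminus\overline\Omega$ contains $\{w_k>t\}\cap\partial\Omega$, as one sees by following outer normal rays. Comparing areas and integrating in $t$ gives the inequality, by the coarea formula. This proves (8).

For $x\in\Omega$, let $k(x)\in\{1,\dots,n\}$ be the least $k\ge1$ with $u(x+k\delta e)<u(x)$, and put $x_\delta=x+k(x)\delta e$. On the set $\{k(x)=k\}$, the definitions give
$$w_k(x+k\delta e)=u(x),\qquad\text{hence}\qquad\nabla w_k(x+k\delta e)=\nabla u(x)\ \text{ a.e.}$$
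These sets partition $\Omega$. Translate the integral in (8) by $k\delta e$ and keep only the part over $\{k(x)=k\}$, which is allowed because $W\ge0$. Since $n\cdot o(\delta)=o(1)$, (7) gives
$$J(u)\ge\int_{\{x\in\Omega:\ x_\delta\in\Omega\}}W\big(\nabla u(x),\nabla u(x_\delta)\big)\,dx-o(1).$$

Suppose $x\in\Omega_e$ and $u_e(x)>0$. Then $u>u(x)$ between $x$ and $x^*$, and $u<u(x)$ just beyond $x^*$. Hence $x_\delta\to x^*\in\Omega$ as $\delta\to0$. Apply Fatou's lemma on $\Omega_e\cap\{u_e>0\}$, and add the corresponding inequality for $-e$. The result is
$$2J(u)\ge\int_{\Omega_e}W\big(\nabla u(x),\nabla u(x^*)\big)\,dx. \tag{9}$$

**Step 4: comparing the bounds.** The numbers $\nu(x)\cdot e$ and $\nu(x^*)\cdot e$ have opposite signs. Keeping only the $e$-component of $\nu(x)-\nu(x^*)$ therefore gives
$$|\nu(x)-\nu(x^*)|^2\ge\big[(\nu(x)+\nu(x^*))\cdot e\big]^2+4\,|\nu(x)\cdot e|\,|\nu(x^*)\cdot e| .$$
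Insert this and (4) into (9), and use (2) with $\phi=|\nabla u|^{p-2}|u_e|$, taken to be zero where $\nabla u=0$. We get
$$2J(u)\ge\frac12I(e)+2\int_\Omega|\nabla u|^{p-2}u_e^2 .$$
The average of $u_e^2$ over $e\in\mathbb S^{N-1}$ is $|\nabla u|^2/N$. Averaging and using (6) yields (3). ∎

## 4. Almost equal angles force an almost round set

For a hypersurface $\Sigma$ with outer unit normal $\nu$, define
$$K(x,y)=(\nu(x)+\nu(y))\cdot(x-y),\qquad x,y\in\Sigma .$$
This vanishes identically on a sphere.

**Lemma.** *Let $E$ be a convex domain with $C^1$ boundary $\Sigma$ and diameter at most $D$, containing a ball $B_{\rho/2}(y_0)$. Put $\theta=\|K\|_{L^3(\Sigma\times\Sigma)}$. Then there is a ball $B'$ with $|B'|\le|E|$ and $|E\setminus B'|\le C\theta$.*

**Proof.** For any choice of origin and any $\xi\in\mathbb R^N$, the divergence theorem gives
$$\int_\Sigma\nu=0,\qquad\int_\Sigma(\xi\cdot y)\,\nu(y)\,dy=|E|\,\xi,\qquad\int_\Sigma y\cdot\nu(y)\,dy=N|E|. \tag{10}$$
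Let $R=N|E|/|\Sigma|$. The isoperimetric inequality says that $|B_R|\le|E|$. Also, $R$ is the mean over $\Sigma$ of $(y-y_0)\cdot\nu(y)$, which lies in $[\rho/2,D]$ by convexity. Thus $R$, $|E|$ and $|\Sigma|$ all lie between $1/C$ and $C$.

Consider the symmetric matrix
$$A=\frac1{|E|}\int_\Sigma\nu\otimes\nu .$$
For $|\xi|=1$, (10) and the Cauchy–Schwarz inequality give
$$|E|^2=\Big(\int_\Sigma\big(\xi\cdot(y-y_0)\big)(\xi\cdot\nu)\,dy\Big)^2\le D^2\,|\Sigma|\,|E|\;A\xi\cdot\xi .$$
So $\|A\|+\|A^{-1}\|\le C$. Since $A$ is invertible, we can move the origin so that $\int_\Sigma(y\cdot\nu)\,\nu\,dy=0$. Then
$$|E|\,Ax=\int_\Sigma\big(\nu(y)\cdot(x-y)\big)\nu(y)\,dy, \tag{11}$$
which shows in particular that $|x|\le C$ on $\Sigma$.

For functions on $\Sigma$, write $g_1\approx g_2$ if $\|g_1-g_2\|_{L^1(\Sigma)}\le C\theta$. By (10) and (11),
$$\int_\Sigma K(x,y)\,\nu(y)\,dy=|E|\,\big(Ax-\nu(x)\big),$$
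$$\int_\Sigma K(x,y)\,dy=|\Sigma|\,\big(x\cdot\nu(x)-R\big)-\nu(x)\cdot\int_\Sigma y\,dy .$$
Hölder's inequality gives $\|K\|_{L^1}\le C\theta$, so the first identity shows that $Ax\approx\nu$. Integrating this relation over $\Sigma$ gives $|\int_\Sigma y\,dy|\le C\theta$. The second identity then shows that $x\cdot\nu\approx R$.

Consequently, the symmetric matrix $S=RA^2-A$ satisfies
$$Sx\cdot x=R|Ax|^2-Ax\cdot x\approx R|\nu|^2-\nu\cdot x\approx0 .$$
By homogeneity and the divergence theorem,
$$(N+2)\int_E|Sx\cdot x|=\int_\Sigma|Sx\cdot x|\;x\cdot\nu\le C\theta .$$
So the polynomial $z\mapsto S(y_0+z)\cdot(y_0+z)$ has norm at most $C\theta$ in $L^1(B_{\rho/2}(0))$. All norms on polynomials of degree at most two are equivalent, and therefore $\|S\|\le C\theta$.

It follows that $\|RA-\mathrm{Id}\|=\|A^{-1}S\|\le C\theta$, and so
$$x\approx RAx\approx R\nu .$$
Finally, the Lipschitz field $(|x|-R)_+\,x/|x|$ vanishes in $B'=B_R(0)$ and has divergence at least $1$ outside it. Thus
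$$|E\setminus B'|\le\int_\Sigma(|x|-R)_+\le\int_\Sigma|x-R\nu|\le C\theta .\qquad∎$$

## 5. Proof of the Theorem

Fix $0<r<s_0$. For $x,y\in\Sigma_r$ put $h(x,y)=\nu(y)\cdot(y-x)$. By convexity $h\ge0$. Since $K(x,y)=h(y,x)-h(x,y)$, we have
$$|K(x,y)|\le h(x,y)+h(y,x). \tag{12}$$

Let $x\in\Sigma_r$ and $e\cdot\nu(x)\neq0$. The line $x+\mathbb Re$ enters the open convex set $E_r$, so it meets $\Sigma_r$ in exactly two points, both transversally. Thus $x\in\Omega_e$, and $y=x^*$ is the second point.

The radial projection $y\mapsto e=(y-x)/|y-x|$ maps $\{y\in\Sigma_r:h(x,y)>0\}$ bijectively onto the hemisphere $\{e\cdot\nu(x)<0\}$, with Jacobian $h(x,y)/|x-y|^N$. The opposite hemisphere gives the same chords. Hence
$$\int_{\mathbb S^{N-1}}\big[(\nu(x)+\nu(x^*))\cdot e\big]^2de=2\int_{\Sigma_r}\frac{K(x,y)^2\,h(x,y)}{|x-y|^{N+2}}\,dy .$$
Integrate in $x$, symmetrize the right side in $x$ and $y$, and use (12):
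$$\int_{\Sigma_r}\int_{\mathbb S^{N-1}}\big[(\nu(x)+\nu(x^*))\cdot e\big]^2de\,dx\ \ge\ D^{-N-2}\,\|K\|^3_{L^3(\Sigma_r\times\Sigma_r)} .$$
Now integrate in $r$. By (1), $|\nabla u(x^*)|\ge c/2$ on these levels. The coarea formula and the Proposition therefore give
$$\int_0^{s_0}\|K\|^3_{L^3(\Sigma_r\times\Sigma_r)}\,dr\le C\int_{\mathbb S^{N-1}}I(e)\,de\le C\varepsilon .$$

Suppose $\varepsilon>0$. Then some $r\in(0,s_0\varepsilon^{1/4})$ satisfies
$$\|K\|_{L^3(\Sigma_r\times\Sigma_r)}^3\le C\varepsilon^{3/4}.$$
By (1), the Lemma applies to $E_r$. It provides a ball $B'$ with $|B'|\le|E_r|\le|\Omega|$ and $|E_r\setminus B'|\le C\varepsilon^{1/4}$. Let $B\supset B'$ be the concentric ball with $|B|=|\Omega|$. Using (1) once more,
$$|\Omega\,\Delta\,B|=2|\Omega\setminus B|\le2|\Omega\setminus E_r|+2|E_r\setminus B'|\le C\varepsilon^{1/4}.$$

If $\varepsilon=0$, the hypotheses hold for every small positive $\varepsilon$, so the infimum of $|\Omega\,\Delta\,B|$ over balls of volume $|\Omega|$ is zero. It is attained, because this quantity is continuous in the centre and equals $2|\Omega|$ for distant centres. ∎

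## References

These are cited for credit and comparison only. No result from them is used in the proof.

1. H. W. Alt and L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981).
2. M. Barchiesi, F. Cagnetti and N. Fusco, *Stability of the Steiner symmetrization of convex sets*, J. Eur. Math. Soc. 15 (2013).
3. F. Brock, *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
4. Y. Zhang and W. Zou, *Stability of Serrin-type overdetermined problems for the p-Laplacian and related operators*, arXiv preprint, October 2026.
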